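# A short proof of the Bisch–Nicoara–Popa theorem on continuous families of subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisch, Nicoara and Popa obtained continuous families of hyperfinite subfactors with a common standard invariant by showing that the relative fundamental group of $R^H\subset R\rtimes K$ lies in the fundamental group of the action of $\langle H,K\rangle$. We give a short proof of their theorem, based only on the independence of outer automorphisms. The proof applies to every II$_1$ factor and every finite group $H$, abelian or not, and needs no ergodicity or ICC assumption.

## 0. Introduction

A subfactor of the hyperfinite II$_1$ factor $R$ is determined by its standard invariant when that invariant is amenable [Po2]. Bisch, Nicoara and Popa [BNP] showed that, without amenability, a continuum of irreducible subfactors of index 6 can share one standard invariant. Their examples are the corners of a Bisch–Haagerup subfactor $R^H\subset R\rtimes_\alpha K$ [BH]. The corners are distinguished by their main result [BNP, Theorem 2.2], the inclusion
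$$\mathcal F(R^H\subset R\rtimes_\alpha K)\subseteq\mathcal F(\alpha)$$
for $H$ abelian and $K$ of prime order. Brothier and Vaes [BV] later constructed such subfactors with prescribed relative fundamental group. Recently Bisch and Nicoara [BN] found continuous families with principal graph $A_\infty$, using a different invariant. We know of no proof of the displayed inclusion that is simpler than the original one.

The proof in [BNP] recovers the middle factor $R$ from the unitaries normalizing $R^H$. This step uses duality for abelian groups, the absence of intermediate subfactors in $R\subset R\rtimes K$, the structure of regular subfactors, and a depth 2 criterion from [BH]. The two groups are then recovered by means of the basic construction and cocycle crossed products.

We keep the plan of [BNP], recovering first the middle factor and then the two groups, but use none of these tools. We replace normalizing unitaries by finite families $(y_i)$ such that $a\mapsto\sum_i y_iay_i^*$ maps $R^H$ into itself. Every $H$-orbit in $R$ is such a family, for a trivial reason. The rest follows from one fact: a map $z\mapsto\sum_i a_i\sigma_i(z)a_i^*$ determines the outer classes of the automorphisms $\sigma_i$ occurring in it. Applied three times, this fact recovers $R$, $H$ and $K$. Single unitaries would not suffice for non-abelian $H$, since the normalizer of $R^H$ in $R$ generates only $R^{[H,H]}$ [SWW, Theorem 5.5].

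The fact just mentioned is classical in substance. It is a form of Dedekind's independence of automorphisms, in the spirit of the Galois theory of Nakamura and Takeda [NT]. Our proof of it is the usual uniqueness argument for the bimodule of a completely positive map, due to Connes (see [Po1]). Replacing unitary eigenvectors by multiplets is also a familiar idea, from work of Roberts [Ro] and of Izumi, Longo and Popa [ILP]. The contribution of this note is the description of the middle factor in Lemma 2.2 and the resulting proof.

Section 1 contains the independence lemma and the definitions. In Section 2 we state the theorem, give examples, and prove it.

## 1. Preliminaries

Let $P$ be a II$_1$ factor with trace $\tau$. We write $[\sigma]$ for the class of $\sigma\in\operatorname{Aut}(P)$ in $\operatorname{Out}(P)$. An action $\alpha$ of a group $G$ on $P$ is *outer* (or *properly outer*) if $g\mapsto[\alpha_g]$ is injective.

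**Lemma 1.1.** *Let $T:P\to P$ be given by a finite sum*
$$T(z)=\sum_i a_i\sigma_i(z)a_i^*,\qquad a_i\in P,\quad\sigma_i\in\operatorname{Aut}(P).$$
*Then the set $\operatorname{supp}T=\{[\sigma_i]: a_i\neq0\}$ depends only on $T$.*

*Proof.* Let $T(z)=\sum_j b_j\rho_j(z)b_j^*$ be another such expression, with all $b_j\ne0$, and suppose $a_1\neq0$. By symmetry it suffices to show that $[\sigma_1]=[\rho_j]$ for some $j$.

Let $\mathcal H_\sigma$ denote $L^2(P)$ with the bimodule structure $x\cdot\zeta\cdot z=x\zeta\sigma(z)$. The vectors $\xi=(a_i)\in\bigoplus_i\mathcal H_{\sigma_i}$ and $\eta=(b_j)\in\bigoplus_j\mathcal H_{\rho_j}$ satisfy
$$\langle x\cdot\xi\cdot z,\xi\rangle=\tau(xT(z))=\langle x\cdot\eta\cdot z,\eta\rangle\qquad(x,z\in P).$$
Hence $x\cdot\eta\cdot z\mapsto x\cdot\xi\cdot z$ defines a bimodular partial isometry, taken to be zero on $(P\cdot\eta\cdot P)^\perp$.

Since $a_1\neq0$, some matrix entry $\mathcal H_{\rho_j}\to\mathcal H_{\sigma_1}$ of this operator is non-zero. That entry commutes with the left action of $P$, so it is right multiplication by some non-zero $c\in P$. It also intertwines the right actions, so $\rho_j(z)c=c\sigma_1(z)$ for all $z$. Then $c^*c$ is central, so $c$ is a multiple of a unitary and $[\rho_j]=[\sigma_1]$. ∎

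**1.2. Amplification of an action** [Po3]. Let $\alpha$ be an outer action of $G$ on $P$, and let $p\in P$ be a non-zero projection. For each $g$ choose $w_g\in P$ with $w_g^*w_g=\alpha_g(p)$ and $w_gw_g^*=p$, taking $w_g=p$ whenever $\alpha_g(p)=p$. Define an automorphism of $pPp$ by
$$\alpha^p_g(z)=w_g\alpha_g(z)w_g^*.$$

Two choices of $w_g$ differ by a unitary of $pPp$, and $w_g\alpha_g(w_{g'})$ has the same initial and final projections as $w_{gg'}$. So $g\mapsto[\alpha_g^p]$ is a homomorphism $G\to\operatorname{Out}(pPp)$ that does not depend on the choices. It is injective: if $\alpha^p_g=\operatorname{Ad}v$ with $v$ unitary in $pPp$, then $w_g\alpha_g(x)w_g^*=vxv^*$ for all $x\in P$, and Lemma 1.1 gives $g=e$.

For $t>0$, the *amplification* $\alpha^t$ is $(\mathrm{id}\otimes\alpha)^p$, where $p\in M_n(\mathbb C)\otimes P$ is a projection with $(\operatorname{Tr}\otimes\tau)(p)=t$. An *outer conjugacy* between two amplifications is an isomorphism of the underlying factors that carries one image of $G$ in the outer automorphism group onto the other. The *fundamental group* of $\alpha$ is
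$$\mathcal F(\alpha)=\{t>0:\alpha^t\text{ is outer conjugate to }\alpha\}.$$

**1.3. Amplification of a subfactor.** For II$_1$ factors $N\subset M$, let $(N\subset M)^t$ be the corner of $M_n(\mathbb C)\otimes N\subset M_n(\mathbb C)\otimes M$ by a projection $p\in M_n(\mathbb C)\otimes N$ with $(\operatorname{Tr}\otimes\tau)(p)=t$. The *relative fundamental group* is
$$\mathcal F(N\subset M)=\{t>0:(N\subset M)^t\cong(N\subset M)\}.$$

We use the following standard facts (see [J], [JS], [Po2]).

(a) If a finite group $F$ acts outerly on $P$, then $P^F\subset P$ and $P\subset P\rtimes F$ are irreducible inclusions of II$_1$ factors of index $|F|$. If $P=R$, these factors and all their amplifications are isomorphic to $R$.

(b) Amplifying a finite index subfactor preserves its standard invariant, and in particular its index and irreducibility. Moreover, $(N\subset M)^s\cong(N\subset M)^t$ if and only if $t/s\in\mathcal F(N\subset M)$.

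## 2. The construction

Throughout this section, $G$ is an infinite group generated by a finite subgroup $H$ and a subgroup $K$ of prime order, and $\alpha$ is an outer action of $G$ on a II$_1$ factor $P$. Put
$$N=P^H,\qquad M=P\rtimes_\alpha K.$$

**Theorem 2.1.** *The subfactor $N\subset M$ is irreducible of index $|H||K|$, and*
$$\mathcal F(N\subset M)\subseteq\mathcal F(\alpha).$$
*If $P=R$, the inclusions $(N\subset M)^t$, $0<t\le1$, are irreducible subfactors of the hyperfinite II$_1$ factor with a common standard invariant. They form uncountably many isomorphism classes if $\mathcal F(\alpha)$ is countable, and they are pairwise non-isomorphic if $\mathcal F(\alpha)=\{1\}$.*

Theorem 2.2 of [BNP] is the special case in which $P=R$, $H$ is abelian, $G$ is ICC and $\alpha$ is ergodic.

As in [BNP], examples come from Popa's theorem that the Bernoulli action of an infinite property (T) group $G$ on $\bigotimes_G(M_2(\mathbb C),\mathrm{tr})$ has trivial fundamental group [Po3]. This result plays no part in the proof of Theorem 2.1. The index 6 families of [BNP] arise from $G=SL(2n+1,\mathbb Z)$, $n\geq14$, which is generated by an element of order 2 and an element of order 3.

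For an example with $H$ non-abelian, take $G=SL(3,\mathbb Z)$. Let $H\cong S_4$ be its subgroup of signed permutation matrices, and let $K$ be generated by the involution $(1+e_{12})\operatorname{diag}(-1,1,-1)$. Then $\langle H,K\rangle$ contains $1+e_{12}$ and its $H$-conjugates, so it equals $G$.

We turn to the proof. Write elements of $M$ as $y=\sum_{k\in K}y_ku_k$ with $y_k\in P$, and let $E(y)=y_e$ be the expectation onto $P$. Multiplying out gives
$$E(yzy^*)=\sum_{k\in K}y_k\alpha_k(z)y_k^*\qquad(z\in P).\tag{1}$$

**Lemma 2.2.** *Let $(y_i)$ be a finite family in $M$ such that $\sum_i y_iay_i^*\in N$ for all $a\in N$. Then every $y_i$ belongs to $P$.*

*Proof.* Identify $G$ with its image in $\operatorname{Out}(P)$. Write $y_i=\sum_k y_{i,k}u_k$, and let $S\subset K$ be the set of those $k$ for which some $y_{i,k}$ is non-zero. By hypothesis, the map
$$T(z)=\sum_i y_i\Big(\sum_{h\in H}\alpha_h(z)\Big)y_i^*$$
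sends $P$ into $N$. In particular $T=E\circ T$, so (1) gives
$$T(z)=\sum_{i,k,h}y_{i,k}\,\alpha_{kh}(z)\,y_{i,k}^*.$$
Thus $\operatorname{supp}T=SH$. Applying $\alpha_h$ to each term shows that $\operatorname{supp}(\alpha_h\circ T)=hSH$ for $h\in H$. But $\alpha_h\circ T=T$, so $hSH=SH$ by Lemma 1.1.

Therefore $HS\subset SH$, and by induction $HS^m\subset S^mH$ for all $m\geq1$. Suppose $S$ contains an element other than $e$. Since $|K|$ is prime, the sets $S^m$ cover $K$, and so $HK\subset KH$. Then the finite set $KH$ is closed under multiplication and hence equals $G$, which is infinite. This contradiction shows that $S\subset\{e\}$. ∎

**Proposition 2.3.** *Let $p,q\in N$ be non-zero projections, and let $\Phi:pMp\to qMq$ be a $*$-isomorphism with $\Phi(pNp)=qNq$. Then $\Phi(pPp)=qPq$, and $\Phi|_{pPp}$ is an outer conjugacy between $\alpha^p$ and $\alpha^q$.*

*Proof. The middle factor.* Let $x\in pPp$, and put $y_h=\Phi(\alpha_h(x))\in qMq$ for $h\in H$. Given $a\in N$, the element $b=\Phi^{-1}(qaq)$ lies in $pNp$, so
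$$\sum_{h\in H}y_hay_h^*=\Phi\Big(\sum_{h\in H}\alpha_h(xbx^*)\Big)\in\Phi(pNp)\subset N.$$
By Lemma 2.2, $\Phi(x)=y_e$ belongs to $P$. The same argument applies to $\Phi^{-1}$, so $\Phi(pPp)=qPq$. We may therefore define $\theta_g=\Phi\alpha_g^p\Phi^{-1}\in\operatorname{Aut}(qPq)$.

*The group $H$.* For $h\in H$, the maps $\alpha^p_h$ and $\alpha_h^q$ are restrictions of $\alpha_h$. Their averages over $H$ are the trace-preserving expectations $pPp\to pNp$ and $qPq\to qNq$. Since $\Phi$ preserves the normalized traces, it intertwines these expectations. Thus
$$\sum_{h\in H}\theta_h=\sum_{h\in H}\alpha^q_h.$$
Lemma 1.1, applied in $qPq$, gives $\{[\theta_h]:h\in H\}=\{[\alpha^q_h]:h\in H\}$.

*The group $K$.* Let $w_g$ and $v_g$ be the partial isometries defining $\alpha^p$ and $\alpha^q$, respectively. Fix $k\in K$. The element $w_ku_k\in pMp$ implements $\alpha_k^p$, so $y=\Phi(w_ku_k)\in qMq$ implements $\theta_k$. The Fourier coefficients of $y$ satisfy $y_l=qy_l\alpha_l(q)$, so $y_l=c_lv_l$ with $c_l=y_lv_l^*\in qPq$. By (1),
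$$\theta_k(z)=yzy^*=E(yzy^*)=\sum_{l\in K}c_l\,\alpha_l^q(z)\,c_l^*\qquad(z\in qPq).$$
Lemma 1.1 gives $[\theta_k]=[\alpha_l^q]$ for some $l\in K$. The sets $\{[\theta_k]:k\in K\}$ and $\{[\alpha^q_l]:l\in K\}$ both have $|K|$ elements, so they are equal.

Since $H$ and $K$ generate $G$, the homomorphisms $g\mapsto[\theta_g]$ and $g\mapsto[\alpha_g^q]$ have the same image. ∎

*Proof of Theorem 2.1.* The index is given by 1.3(a). A unitary in $N'\cap M$ satisfies the hypothesis of Lemma 2.2 as a one-element family, so it lies in $N'\cap P=\mathbb C$. Hence $N\subset M$ is irreducible.

Let $t\in\mathcal F(N\subset M)$, and choose an integer $n\geq t$. The outer action $\mathrm{id}\otimes\alpha$ on $M_n(\mathbb C)\otimes P$ gives the subfactor $M_n(\mathbb C)\otimes N\subset M_n(\mathbb C)\otimes M$. Take $p=e_{11}\otimes1$, and take a projection $q\in M_n(\mathbb C)\otimes N$ with $(\operatorname{Tr}\otimes\tau)(q)=t$. The corners by $p$ and $q$ are $N\subset M$ and $(N\subset M)^t$, which are isomorphic. By Proposition 2.3, $\alpha$ and $\alpha^t$ are outer conjugate, that is, $t\in\mathcal F(\alpha)$.

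Finally, let $P=R$. By 1.3, the inclusions $(N\subset M)^t$ are hyperfinite and irreducible and have the same standard invariant. If those with parameters $s$ and $t$ are isomorphic, then $t/s\in\mathcal F(N\subset M)\subseteq\mathcal F(\alpha)$. So each isomorphism class contains only countably many parameters when $\mathcal F(\alpha)$ is countable, and only one when $\mathcal F(\alpha)$ is trivial. ∎

**Remark 2.4.** The assumptions that $|K|$ is prime and $G$ is infinite were used only at the end of Lemma 2.2. For an arbitrary finite $K$, the same argument gives $HL=LH$, where $L$ is the subgroup generated by $S$. Theorem 2.1 therefore holds whenever no non-trivial subgroup $L$ of $K$ satisfies $HL=LH$. This includes $G=H*K$ for any two non-trivial finite groups.
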